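\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Mbar}{\overline{\mathcal{M}}_g}
\newcommand{\Mirr}{\mathcal{M}_g^{\mathrm{irr}}}

\title{Slopes of hypersurface divisors from two test curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A divisorial condition on the degree $m$ hypersurfaces through a projective curve gives a virtual divisor on $\Mbar$, and Tseng determined which of these have slope below $6+\frac{12}{g+1}$. We reprove his theorem by evaluating the class on two families of irreducible curves, each member having one node or cusp. The proof needs no equivariant intersection theory, limit linear series, or computer algebra, and it does not rely on Khosla's pushforward formulas. It also improves Tseng's lower bound $6+\frac{8}{g+1}$ to the sharp bound $6+\frac{11}{g+1}$.
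\end{abstract}

\section{Introduction}
Effective divisors of small slope govern much of the birational geometry of $\Mbar$. The Slope Conjecture of Harris and Morrison \cite{HM90} predicted that no effective divisor has slope below $6+\frac{12}{g+1}$. Counterexamples were constructed in \cite{FP05,Fa09,Kh07,FR20}, and Bakker and Grushevsky have recently shown, by estimating volumes, that the infimum of the slopes tends to zero as $g$ grows \cite{BG26}.

Many of the explicit counterexamples come from the quadrics containing a curve embedded with Brill--Noether number zero. Building on Farkas and Rim\'anyi \cite{FR20}, Tseng \cite{Ts19} treated all divisorial conditions on hypersurfaces of any degree. His proof has three steps. He finds the class of the condition by equivariant intersection theory. He pushes it to the moduli space with Khosla's formulas \cite{Kh07}, which are proved using a stack of limit linear series over three families of reducible curves. Finally, he determines the signs of several large rational functions with Mathematica.

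In this note, we replace each of these steps.
\begin{enumerate}
\item The class of the condition is read off from its equation (Lemma \ref{weight}).
\item The pushforward is computed on two test curves. Allowing cusps makes every fiber irreducible, so only line bundles and ordinary linear series occur.
\item Two combinations of the test curves give short formulas (Theorem \ref{class}), whose signs can be found by hand.
\end{enumerate}
The results from Brill--Noether theory that we quote are the dimension theorem and the Harris--Tu formula, both for a single smooth curve. We work over $\mb{C}$.

\subsection{Statement of results}
\subsubsection{Definition of slope}
Let $\Mirr\subset\Mbar$ be the stack of irreducible stable curves. For $g\geq 3$, the classes $\lambda$ and $\delta_0$ form a basis of $\on{Pic}(\Mirr)\otimes\mb{Q}$ \cite{AC87}. Following \cite{Ts19}, a class restricting to $a\lambda-b\delta_0$ on $\Mirr$ has slope $s_0=a/b$ if $a,b>0$, and $s_0=\infty$ otherwise.

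\subsubsection{Definition of the divisors}
Given integers $m\geq 2$, $r\geq 3$ and $s\geq 1$, put
\[
e=r+1,\qquad g=es,\qquad d=r(s+1)=g-1+e-s,\qquad f=md-g+1.
\]
Then $\rho(g,r,d)=0$, and the residual degree is $d'=2g-2-d=(r+2)(s-1)$. We assume throughout that
\begin{equation}\label{range}
\binom{r+m}{m}\geq f.
\end{equation}
For $m=2$, this says exactly that $s\leq r/2$.

Let $D\subset\on{Hom}(\on{Sym}^m\mb{C}^e,\mb{C}^f)$ be a nonzero effective divisor invariant under $GL_e\times GL_f$. Consider the curves $X$ of genus $g$ with a $\mf{g}^r_d$, say $(L,V)$, for which $\on{Sym}^mV\to H^0(X,L^{\otimes m})$ lies in $D$. This condition is the vanishing of a section of a line bundle on the space of linear series. The virtual divisor $D_{m,r,s}$ is the pushforward to $\Mirr$ of the first Chern class of that line bundle. Details are in Section \ref{setup}.

\subsubsection{Main results}
The following is \cite[Theorem 1.2]{Ts19}, except that the second sentence of Part 2 is new.

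\begin{thm}\label{main}
The slope $s_0(D_{m,r,s})$ does not depend on $D$. Moreover:
\begin{enumerate}
\item For $m\geq 3$ we have $s_0(D_{m,r,s})\geq 6+\frac{12}{g+1}$, with equality exactly when $(m,r,s)=(3,3,2)$.
\item For $m=2$ we have $s_0(D_{2,r,s})>6+\frac{8}{g+1}$. In fact $s_0(D_{2,r,s})\geq 6+\frac{11}{g+1}$, with equality exactly when $(r,s)=(4,2)$.
\item The inequality $s_0(D_{2,r,s})<6+\frac{12}{g+1}$ holds exactly when $\frac{r^2+1}{3r-1}<s\leq\frac r2$.
\end{enumerate}
\end{thm}

To compare $a/b$ with $6+\frac{12}{g+1}$, we use the coordinates $b$ and $\varepsilon=(g+1)a-(6g+18)b$, in which
\begin{equation}\label{slope}
\frac ab=6+\frac{12+\varepsilon/b}{g+1}.
\end{equation}

\begin{thm}\label{class}
The class of $D_{m,r,s}$ is a positive multiple of the class $a\lambda-b\delta_0$ determined by
\begin{align}
\varepsilon&=\binom m2r(r-1)+e+s+\frac{(m-1)rs}{2}\Bigl((m-2)(r-1)-6\Bigr),\label{eps}\\
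\frac be&=\binom m2\frac{d}{2g-2}+m\tau\Bigl((m-1)(g-1)-2ms\Bigr),\label{b}
\end{align}
where
\[
\tau=\frac{(g+4)\,dd'}{12(g-1)(g-2)(e+s)}.
\]
\end{thm}

\subsection{Example cases and comparison to literature}
\begin{exmp}
Let $m=2$. For $(r,s)=(4,2)$ we get $\varepsilon=-5$ and $b=5$, so the slope is $7$, as in \cite{FP05}. For $(r,s)=(5,2)$ and $(7,3)$ we get $(\varepsilon,b)=(-2,\frac{108}{11})$ and $(-10,\frac{10640}{253})$. These give the slopes $\frac{373}{54}$ and $\frac{34423}{5320}$ found in \cite{FR20}.
\end{exmp}

The closest precedent for our computation is Farkas's work on Koszul divisors \cite[Section 2]{Fa09}. Our test curves are his curves $C^0$ and $C^1$ with the elliptic tails replaced by cusps, as in \cite{Sc91,HH09}. The loci $Y_1$ and $Y_2$ below appear in his paper, and the idea of integrating over them with the Harris--Tu formula is taken from there. Passing to cusps removes the limit linear series, the extension of the vector bundles over reducible curves, and the unknown coefficient of $\delta_1$.

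The number $\varepsilon$ is the degree of the class on a pencil of curves on a $K3$ surface, whose relevance to the Slope Conjecture was shown in \cite{FP05}. This motivates our coordinates, but no $K3$ surface enters the proof.

\section{Divisors from hypersurfaces}
The next lemma is \cite[Theorem 1.3]{Ts19}. We turn an invariant polynomial into a section of a line bundle, as Cornalba and Harris do in \cite{CH88}. The last step is a form of the twisting argument that \cite{Ts19} credits to Patel.

\begin{lem}\label{weight}
Let $\phi:\on{Sym}^m\mc{V}\to\mc{F}$ be a map of vector bundles, where $\mc{V}$ and $\mc{F}$ have ranks $e$ and $f$. The locus where $\phi$ lies in $D$ is cut out by a section of a line bundle whose class is a positive rational multiple of $e\,c_1(\mc{F})-mf\,c_1(\mc{V})$.
\end{lem}

\begin{proof}
The equation $P$ of $D$ is unique up to a scalar, so $GL_e\times GL_f$ acts on it by a character. Thus there are integers $j,k$ with
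\[
P(B\circ\phi\circ\on{Sym}^mA^{-1})=(\det B)^j(\det A)^{-k}P(\phi).
\]
This says that $P(\phi)$ is a section of $(\det\mc{F})^{j}\otimes(\det\mc{V})^{-k}$. Taking $(A,B)=(1,t)$ for a scalar $t$ gives $jf=\deg P>0$. Taking $(A,B)=(t,t^m)$, which fixes $\phi$, gives $ek=mfj$.
\end{proof}

\section{Application to slopes of $\Mbar$}
\subsection{Setup}\label{setup}
Let $\mc{M}$ be the stack of integral curves of arithmetic genus $g$ with only nodes and ordinary cusps. It is a smooth Deligne--Mumford stack, being open in the stack of pseudostable curves \cite{Sc91,HH09}. The cuspidal curves have codimension $2$, so $\mc{M}$ and $\Mirr$ have the same divisor classes. In particular, Mumford's relation $\delta_0=12\lambda-\kappa$ holds on $\mc{M}$.

Let $\mc{U}\subset\mc{M}$ consist of the curves on which every torsion-free sheaf of rank $1$ and degree $d$ with $h^0\geq e$ is invertible. Compactified Jacobians are proper \cite{AK80}, so $\mc{U}$ is open and the space $\eta:\mc{G}\to\mc{U}$ of $\mf{g}^r_d$'s is proper over it.

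Fix a general curve $C$ of genus $g-1$. Since $\rho(g-1,r,d-1)=-1$ and $\rho(g-1,r,d)=r$, the Brill--Noether theorem \cite[Chapter V]{ACGH} says that $C$ has no $\mf{g}^r_{d-1}$ and that $W=G^r_d(C)$ has pure dimension $r$. If $X\in\mc{M}$ has normalization $C$, then a noninvertible torsion-free sheaf of rank $1$ and degree $d$ on $X$ is the pushforward of a line bundle of degree $d-1$ on $C$. Hence $X\in\mc{U}$. In particular $\mc{U}$ contains the general nodal curve, so its complement has codimension at least $2$, and we may compute on $\mc{U}$.

Write $\pi$ for the universal curve and $\mc{V}\subset\pi_*\mc{L}$ for the universal series. We give $\mc{G}$ its usual determinantal class. That is, we represent $R\pi_*\mc{L}$ on the relative Picard variety by a map of vector bundles $E^0\to E^1$. Then $\mc{G}$ is the zero scheme of $\mc{V}\to E^1$ on the Grassmann bundle $\on{Gr}(e,E^0)$, and $[\mc{G}]$ is the localized top Chern class \cite[Section 14.1]{Fu98}. It has dimension $3g-3$, does not depend on the representation, and commutes with base change.

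We have $md>2g-2$. Indeed, if $m=2$ then $s<e$ and so $d>g-1$, while if $m\geq3$ we use $d>rs\geq\frac34g$. Therefore $\mc{F}=\pi_*\mc{L}^{\otimes m}$ is a vector bundle of rank $f$ on $\mc{G}$. By Lemma \ref{weight}, $D_{m,r,s}$ is a positive multiple of $\eta_*(Z\cap[\mc{G}])$, where
\[
Z=e\,c_1(\mc{F})-mf\,c_1(\mc{V}).
\]
Although $\mc{L}$ exists only locally on the base, twisting it by a line bundle from the base affects neither $[\mc{G}]$ nor the line bundle of Lemma \ref{weight}. So both are globally defined.

\subsection{Computation}
\subsubsection{Intersection numbers on $W$}
Fix $q\in C$, and let $\mc{P}$ be the Poincar\'e bundle on $C\times W$ that is trivial on $\{q\}\times W$. Let $\ell=c_1(\mc{P})$, let $x$ be the class of a point of $C$, and let $\theta$ be the theta class. In rational cohomology \cite[Chapter VIII]{ACGH},
\begin{equation}\label{poincare}
x\ell=0,\qquad \ell^2=-2x\theta.
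\end{equation}
We again write $\mc{V}$ for the universal space of sections on $W$, and put
\[
c_k=c_k(\mc{V}^\vee),\qquad w=(e+s)c_1-e\theta,\qquad N=\int_Wc_r.
\]
Let $\mu=(\mu_1,\ldots,\mu_e)$ be a partition with $|\mu|\leq r$, and let $S_\mu$ be its Schur polynomial. The formula of Harris and Tu for kernel bundles (\cite{HT84}, see also \cite{Pr88}) gives
\begin{equation}\label{HT}
\int_WS_\mu(\mc{V}^\vee)\,\theta^{r-|\mu|}
=(g-1)!\det\left(\frac{1}{(l_i-e+j)!}\right)_{1\leq i,j\leq e}
=(g-1)!\,\frac{\prod_{i<j}(l_i-l_j)}{\prod_i l_i!},
\end{equation}
where $l_i=\mu_i+r+s-i$. The second equality is Vandermonde's determinant.

\begin{lem}\label{numbers}
We have $N>0$ and, dividing all degrees on $W$ by $N$,
\[
\theta c_{r-1}=\frac d2,\qquad \theta^2c_{r-2}=\frac{d(2d-g-2)}{6},\qquad wc_{r-1}=r,\qquad w\theta c_{r-2}=\frac{(r-1)d}{2}.
\]
\end{lem}

\begin{proof}
Let $n_k=\int_Wc_k\theta^{r-k}$. For $\mu=(1^k)$, the $l_i$ are the integers from $s-1$ to $r+s$ other than $r+s-k$. By \eqref{HT}, $n_k$ is a positive constant times $\frac{(r+s-k)!}{k!\,(e-k)!}$, so
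\[
(e-k)\,n_k=(k+1)(r+s-k)\,n_{k+1}.
\]
Taking $k=r-1$ and $k=r-2$ gives the first two values, as $(r-1)(s+2)=2d-g-2$.

For $1\leq k<r$, Pieri's rule gives $c_1c_k=c_{k+1}+S_{(2,1^{k-1})}$. Passing from $(1^k)$ to $(2,1^{k-1})$ raises $l_1$ by one, which multiplies \eqref{HT} by $\frac{(e+1)k}{(k+1)(e+s)}$. Hence
\[
\int_Wwc_k\theta^{r-k-1}=(e+s)n_{k+1}-\frac{e-k}{k+1}n_k=(k+1)n_{k+1}.
\]
The same two choices of $k$ give the last two values.
\end{proof}

\subsubsection{The two test curves}
Let $T$ be a copy of $C$ and $\Delta\subset C\times T$ the diagonal. Consider the divisors
\[
\Sigma_1=\Delta+\{q\}\times T,\qquad \Sigma_2=2\Delta.
\]
Let $\nu:C\times T\to\mc{X}_i$ be the map that pinches $\Sigma_i$ to a section $\sigma$. Thus the functions on $\mc{X}_i$ are those whose restriction to $\Sigma_i$ comes from $T$, and there is an exact sequence
\begin{equation}\label{pinch}
0\to\mc{O}_{\mc{X}_i}\to\nu_*\mc{O}_{C\times T}\to\sigma_*R_i\to0,\qquad R_i=\mc{O}(-\Delta)|_{\Sigma_i-\Delta}.
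\end{equation}
As $R_i$ is a line bundle on $T$, the family $\mc{X}_i\to T$ is flat. Each fiber has normalization $C$ and one node or cusp, so we obtain a complete curve $T_i\to\mc{U}$.

By \eqref{pinch}, the degree of $\lambda$ on $T_i$ is $\lambda_i=-\deg R_i$, so $\lambda_1=1$ and $\lambda_2=\Delta^2=4-2g$. The dualizing sheaf pulls back to $K_C+\Sigma_i$. Hence $\kappa$ has degree $(K_C+\Sigma_i)^2$, which is $2g-2$ for $i=1$ and $0$ for $i=2$. Mumford's relation then gives the degree of $\delta_0$.

Let $Y_i=\mc{G}\times_{\mc{U}}T_i$, with the class induced by $[\mc{G}]$. Pulling linear series back to $C$ maps $Y_i$ to $T\times W$. We use the classes $x$ and $\ell$ on $T\times W=C\times W$.

\begin{lem}\label{test}
The pushforward of $[Y_i]$ to $T\times W$ is
\begin{equation}\label{Y}
c_r+(i\ell-\lambda_ix)\,c_{r-1}-(4i-2)\,x\theta\,c_{r-2}.
\end{equation}
The restriction of $Z$ to $Y_i$ is
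\begin{equation}\label{Z}
e(\lambda-m\ell-m^2\theta)+mf\,c_1.
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be the rank $2$ bundle on $T\times W$ obtained by pushing forward $\mc{P}|_{\Sigma_i}$. Restriction to $\Delta$ shows that its Chern roots are $\ell$ and $\ell'=(i-1)\ell-\lambda_ix$. Let $E\to Q$ be the universal line bundle quotient on $\mb{P}(E)$.

Let $X$ be a fiber of $\mc{X}_i$, obtained by pinching $\Sigma\subset C$. A line bundle on $X$ is the same as a line bundle $L$ on $C$ together with a one-dimensional quotient $Q$ of $H^0(L|_\Sigma)$ whose kernel generates $L|_\Sigma$. It is recovered as the kernel of $\nu_*L\to Q$. So $Y_i$ is the zero scheme of $\mc{V}\to Q$ on $\mb{P}(E)$. The generation condition is automatic there, because a $\mf{g}^r_d$ on $C$ has no base points.

This description also computes the class. For a divisor $\Gamma$ of large degree on $C$, take $E^0=\pi_*\nu_*\mc{P}(\Gamma)$ and $E^1=\pi_*(\nu_*\mc{P}(\Gamma)/\mc{L})$. Then $Q\subset E^1$, and the vanishing of $\mc{V}\to E^1/Q$ is the standard equation of $W$, which has the expected dimension. Hence
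\[
[Y_i]=c_e(\mc{V}^\vee\otimes Q)=\sum_k c_{e-k}\,c_1(Q)^k\quad\text{on }\mb{P}(E).
\]
The class $c_1(Q)^k$ pushes forward to the complete symmetric polynomial of degree $k-1$ in $\ell,\ell'$. By \eqref{poincare}, these polynomials are $1$, $i\ell-\lambda_ix$ and $(2i-1)\ell^2$ in degrees $0,1,2$, and they vanish in higher degrees. This proves \eqref{Y}.

On $Y_i$ we have $\nu^*\mc{L}=\mc{P}$, so $c_1(\sigma^*\mc{L})=\ell$. By Riemann--Roch for the product family and \eqref{poincare}, the direct image of $\mc{P}^{\otimes m}$ has first Chern class $-m^2\theta$. Tensoring \eqref{pinch} with $\mc{L}^{\otimes m}$ therefore gives $c_1(\mc{F})=-m^2\theta-(m\ell-\lambda)$. Since $c_1(\mc{V})=-c_1$, we get \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Write $\eta_*(Z\cap[\mc{G}])=N(a\lambda-b\delta_0)$, and divide all degrees on $W$ and $Y_i$ by $N$. By \eqref{Y} and Lemma \ref{numbers}, we have $x\cdot Y_i=1$ and $\ell\cdot Y_i=(1-i)d$. For $u=\theta$ or $w$, we have
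\[
u\cdot Y_i=(id-\lambda_i)\,uc_{r-1}-(4i-2)\,u\theta c_{r-2}.
\]
This gives the first two rows of the following table. The last two rows are the combinations $A=3Y_1-\frac12Y_2$ and $B=(2g-4)Y_1+Y_2$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
 &\lambda&\delta_0&\ell&\theta&w\\ \hline
Y_1&1&14-2g&0&\frac16d(d'+3)&rs\\
Y_2&4-2g&48-24g&-d&d(d'+2)&r(g-e+4s)\\ \hline
A&g+1&6g+18&\frac12d&\frac12d&\frac12r(e+2s-g)\\
B&0&-4(g-1)(g-2)&-d&\frac13(g+1)dd'+gd&ed(2s-1)
\end{array}
\]
By base change, $Z\cdot Y_i$ is the degree of $a\lambda-b\delta_0$ on $T_i$. So the first two columns show that
\[
Z\cdot A=\varepsilon,\qquad Z\cdot B=4(g-1)(g-2)\,b.
\]
We evaluate both using \eqref{Z} and $c_1=(w+e\theta)/(e+s)$.

Since $ed=r(g+e)$, we have $c_1\cdot A=r$. Hence
\[
\varepsilon=e\left(g+1-\binom{m+1}{2}d\right)+mfr=\binom m2(r-1)d-(m-1)r(r+2)s+e+s.
\]
Substituting $d=r+rs$ gives \eqref{eps}.

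Put $t=4(g-1)(g-2)\tau=\frac{(g+4)dd'}{3(e+s)}$. Since $g-d'=e-s+1$, we have $\theta\cdot B=(e+s)t+(e-s+1)d$, and so $c_1\cdot B=e(t+d)$. Hence
\begin{align*}
\frac{Z\cdot B}{em}&=d\bigl(f+1-m(e-s+1)\bigr)+t\bigl(f-m(e+s)\bigr)\\
&=d(m-1)(g-2)+t\bigl((m-1)(g-1)-2ms\bigr),
\end{align*}
which is \eqref{b}.
\end{proof}

\subsubsection{The inequalities}
\begin{proof}[Proof of Theorem \ref{main}]
The formulas of Theorem \ref{class} do not involve $D$, so neither does the slope.

We first check that $b>0$. The first term of \eqref{b} is positive. The second vanishes if $s=1$, since then $d'=0$. If $s\geq2$ it is nonnegative: for $m\geq3$ we have $g-1\geq3s$, and for $m=2$ we have $r\geq2s\geq4$, so $g-1\geq4s$. Below we show that $\varepsilon\geq-b$ in every case. Thus $a>0$ as well, and $s_0(D_{m,r,s})$ is given by \eqref{slope}.

\emph{Part 1.} By \eqref{eps}, $\varepsilon>0$ whenever $(m-2)(r-1)\geq6$. For $m\geq3$ this leaves five pairs $(m,r)$:
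\[
\begin{array}{c|ccccc}
(m,r)&(3,3)&(3,4)&(3,5)&(3,6)&(4,3)\\ \hline
\varepsilon&22-11s&41-11s&66-9s&97-5s&40-8s\\
\text{condition \eqref{range}}&s\leq2&s\leq3&s\leq4&s\leq5&s\leq2
\end{array}
\]
So $\varepsilon\geq0$, and $\varepsilon=0$ exactly at $(3,3,2)$.

\emph{Part 2.} For $m=2$ we have $s\leq r/2$ and
\begin{equation}\label{quadric}
\varepsilon=r^2+1-(3r-1)s,\qquad \frac be=\frac{d}{2g-2}+2\tau\bigl((r-3)s-1\bigr).
\end{equation}
At $(r,s)=(4,2)$ we find $\tau=\frac16$ and $b=5=-\varepsilon$. We must show that $\varepsilon+b>0$ otherwise. If $s=1$, then $\varepsilon=(r-1)(r-2)>0$. If $s\geq2$, then $g+4\geq2(e+s)$ because $(e-2)(s-2)\geq0$, and
\[
dd'=(e^2-1)(s^2-1)\geq\tfrac34(g^2-s^2)>\tfrac34(g-1)(g-2)
\]
because $s^2\leq g$. Thus $\tau>\frac18$. As $d>g-1$, we obtain
\[
b>\tfrac14e\bigl((r-3)s+1\bigr).
\]
For $s=2$ and $r\geq5$, this gives $b>6$, while $\varepsilon=r^2-6r+3\geq-2$. For $s\geq3$ we have $r\geq6$, so it gives $b>\frac12e(r-2)$, while $s\leq r/2$ gives $\varepsilon\geq-\frac12e(r-2)$.

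\emph{Part 3.} By \eqref{quadric}, $\varepsilon<0$ exactly when $s>\frac{r^2+1}{3r-1}$. The bound $s\leq r/2$ is \eqref{range}.
\end{proof}

\begin{rmk}
Tseng works over pointed curves with Khosla's conventions, in which $[\mc{G}]$ is the closure of the locus where $\eta$ is flat. His class is the same as ours. It is the pushforward of $e(\frac{m^2}{2}\alpha-\frac m2\beta+\lambda)-mf\gamma$, in the notation of \cite{Ts19}, and has no $\psi$ term. Khosla's formulas \cite[Theorem 2.11]{Kh07} for $\frac1N\eta_*(\alpha,\beta,\gamma)$ take the values
\[
(-d,\ d,\ -r)\qquad\text{and}\qquad\left(\frac{d}{2g-2}-2(e+s)\tau,\ \frac{d}{2g-2},\ -e\tau\right)
\]
at $(\lambda,\delta_0,\psi)=(g+1,6g+18,2)$ and $(0,-1,0)$ respectively. Substituting these returns \eqref{eps} and \eqref{b}.
\end{rmk}

\end{document}
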